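\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remk}[thm]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Id}{\mathrm{Id}}

\title{On the typical Markov operator and its conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in the strong operator topology there is, up to a relabelling of the states, exactly one typical Markov (doubly stochastic) operator on an atomless standard probability space: the conjugates of the transfer operator of the one-sided Bernoulli shift on $[0,1]^\N$ form a dense $G_\delta$ set. This answers, for the strong topology, Vershik's question of what a generic Markov operator looks like, and it is a measure-theoretic counterpart of the theorem of Eisner and M\'atrai on Hilbert space contractions. In terms of copulas, a $D_1$-typical copula is a rearrangement of the copula of $(s(V),V)$, where $V$ is uniform and $s$ deletes every other binary digit. We also show that the result fails in the weak, strong-star and norm topologies and, unlike its Hilbert space counterpart, in continuous time. In each of these cases all conjugacy classes are meager.
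\end{abstract}

\section{Introduction}

Let $(Y_n)_{n\in\mathbb{Z}}$ be a stationary Markov chain whose marginal law is a fixed atomless probability measure $\lambda$ on a standard Borel space. The law of the chain is encoded by the Markov operator $Tf(y)=\mathbb{E}(f(Y_1)\mid Y_0=y)$ on $L^2(\lambda)$ or, if $\lambda$ is the uniform distribution on $[0,1]$, by the copula of $(Y_0,Y_1)$. Relabelling the states by a $\lambda$-preserving bijection replaces $T$ by a conjugate operator. There are two basic questions about the family $\M$ of all Markov operators: (i) which properties hold for a typical element in the sense of Baire category, and (ii) whether some single conjugacy class is co-meager. A positive answer to (ii) settles (i) for all properties that do not depend on the labelling. The answers depend on the topology, the standard choices being the following:
\begin{enumerate}
\item[(W)] $\langle T_nf,h\rangle\to\langle Tf,h\rangle$ for all $f,h$ (weak topology).
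\item[(S)] $T_nf\to Tf$ for all $f$ (strong topology).
\item[(S$^*$)] $T_nf\to Tf$ and $T_n^*f\to T^*f$ for all $f$ (strong-star topology).
\item[(N)] $\|T_n-T\|\to0$ (norm topology).
\end{enumerate}
For copulas, (W) is uniform convergence and (S) is convergence in the metric $D_1$ of \cite{trutschnig}, the $L^1$-distance of the conditional distribution functions.

Question (i) is the title question of Vershik \cite{vershik}, who studied it for (W). In that topology the automorphisms form a dense $G_\delta$ set (density is due to Brown \cite{brown}), so the problem reduces to classical ergodic theory, and by a theorem of Rokhlin the answer to (ii) is negative. For recent work in this direction see \cite{chirvasitu,dahya,eisner}. For (S) the automorphisms are nowhere dense, and the known results concern one property at a time. Mixing was studied by Iwanik \cite{iwanik}, Frej and Huczek \cite{frej} proved that zero entropy is typical, and category results for copulas can be found in \cite{dft}. To the best of our knowledge question (ii) has remained open for (S).

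The model for a positive answer is a theorem of Eisner and M\'atrai \cite{em}: a strongly typical contraction of a separable Hilbert space is unitarily equivalent to the backward shift of infinite multiplicity, and an analogous statement holds for contraction semigroups. Whether this phenomenon occurs for other classes of operators is asked, for the spaces $\ell_p$, in \cite[Section 8]{gmm}. Positivity can be an obstacle, since for positive contractions of $\ell_2$ even the first step of the argument fails: the adjoint of a typical one is not an isometry \cite{gillet}.

Our main result (Theorem \ref{thm:main}) answers (ii) positively for (S). The conjugacy class of the operator
\begin{equation}\label{eq:B}
Bf(x_1,x_2,\ldots)=\int_0^1 f(u,x_1,x_2,\ldots)\,du
\end{equation}
on $L^2([0,1]^\N)$ is a dense $G_\delta$ set. As a consequence, a typical Markov operator is conjugate to all of its powers and embeds in a Markov semigroup, and a typical stationary Markov chain is an invertible causal coding of an i.i.d.\ sequence. We also prove that the answer to (ii) is negative for (S$^*$) and (N), and that it is negative for Markov semigroups in the strong topology.

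The Hilbert space proof cannot be imitated. It rests on the Wold decomposition, and Markov operators with the same Wold decomposition as $B$ need not be conjugate to $B$ (Example \ref{exa:K}). We argue locally instead. If $T$ is strongly close to $B$, then the conditional law of the discretized first coordinate of the next state is close to uniform in $L^1$. A conditional quantile transformation, as in \cite{rosenblatt52}, then generates the chain from i.i.d.\ noise which almost coincides with this coordinate. The representation of chains with a regeneration as functions of i.i.d.\ sequences goes back to Rosenblatt \cite{rosenblatt60} and Hanson \cite{hanson}, and is now known as coupling from the past \cite{pw}. What we add is that the representation can be chosen close to the identity, uniformly on a neighborhood of $B$. This is similar in spirit to Ornstein's notion of a finitely determined process \cite{ornstein} and to the one-sided isomorphism theory of Hoffman and Rudolph \cite{hr}, but the proof of the main theorem uses neither theory.

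Section \ref{sec:prelim} fixes the notation and states two general lemmas. In Section \ref{sec:factors} we construct factor maps close to the identity. Section \ref{sec:main} contains the main theorem and its consequences. The other topologies are treated in Section \ref{sec:other} and semigroups in Section \ref{sec:semi}. Two proofs of a more routine nature are given in Appendix \ref{app}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $\I=[0,1]$. All atomless standard probability spaces are isomorphic, so we may work on $\Omega=\I^\N$ with the product $\lambda$ of Lebesgue measures. The left shift on $\Omega$ is denoted by $\sigma$. Functions are real-valued, $\|\cdot\|$ is the norm of $L^2=L^2(\Omega,\lambda)$, and $L^2_0$ is the subspace of functions with mean zero.

A \emph{Markov operator} is a positive linear operator $T$ on $L^2$ with $T1=T^*1=1$. It extends to a contraction of every $L^p$, and by disintegration it has a Markov kernel $K_T$ with $Tf(y)=\int f(z)K_T(y,dz)$ almost everywhere. We set $\Pi f=\int f\,d\lambda$ and, for $\varepsilon\in(0,1)$,
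$$T^{[\varepsilon]}:=(1-\varepsilon)T+\varepsilon\Pi .$$
Unless stated otherwise, the family $\M$ of all Markov operators carries the strong topology. It is then a Polish space on which composition is jointly continuous. The strong topologies of all $L^p$, $1\le p<\infty$, coincide on $\M$. In the weak topology $\M$ is compact and metrizable.

For a measure-preserving map $\pi$ between probability spaces we put $U_\pi f=f\circ\pi$. The operator $B$ from Eq.~\eqref{eq:B}, which we call the \emph{Bernoulli operator}, equals $U_\sigma^*$. The operators $U_g$, with $g$ an automorphism of $(\Omega,\lambda)$, form a Polish group $G\subseteq\M$, on which the weak and the strong topology agree. It acts continuously on $\M$ by $T^U:=U^*TU$. For $V\subseteq G$ we write $T^V=\{T^U:U\in V\}$, so that $T^G$ is the \emph{conjugacy class} of $T$. A property is \emph{typical} if it holds on a co-meager set. Our reference for descriptive set theory is \cite{kechris}.

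The first lemma is a standard approximation.

\begin{lem}\label{lem:approx}
Let $\pi:\Omega'\to\Omega$ be measure-preserving, where $\Omega'$ is an atomless standard probability space. Then there are isomorphisms $g_n:\Omega'\to\Omega$ such that $U_n:=U_{g_n}$ converges strongly to $U_\pi$. If $R$ is a Markov operator on $L^2(\Omega')$ and $RU_\pi=U_\pi T$, then $U_n^*RU_n\to T$ strongly.
\end{lem}
\begin{proof}
Take an increasing generating sequence $(\mathcal{P}_n)$ of finite partitions of $\Omega$ into sets of positive measure. Let $g_n$ map $\pi^{-1}(A)$ isomorphically onto $A$ for each $A\in\mathcal{P}_n$. Then $U_nf=U_\pi f$ for $\mathcal{P}_n$-measurable $f$, which gives the first assertion. The second follows from
$$\|U_n^*RU_nf-Tf\|=\|RU_nf-U_nTf\|\longrightarrow\|RU_\pi f-U_\pi Tf\|=0.\qedhere$$
\end{proof}

The second lemma belongs to the circle of ideas around Effros' theorem \cite{effros}. It is well known, and we include a proof in Appendix \ref{app}.

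\begin{lem}\label{lem:cat}
Suppose that $G$ acts continuously from the right on a Polish space $X$, and let $x\in X$.
\begin{enumerate}
\item The orbit $x^G$ is non-meager if and only if, for every neighborhood $V$ of the identity, the closure of $x^V$ has non-empty interior.
\item If $x^G$ is dense and non-meager, then it is a dense $G_\delta$ set.
\end{enumerate}
\end{lem}

\section{Markov operators and factors of the Bernoulli operator}\label{sec:factors}

\begin{defi}
A Borel map $F:\Omega\times\I\to\Omega$ is an \emph{update function} of $T\in\M$ if, for every bounded Borel $f$, we have $Tf(y)=\int_0^1f(F(y,u))\,du$ for almost every $y$. It is \emph{regenerating} if there is some $\varepsilon>0$ such that $F(y,u)$ does not depend on $y$ for $u\le\varepsilon$.
\end{defi}

We begin with the classical construction mentioned in the introduction \cite{hanson,pw,rosenblatt60}.

\begin{lem}\label{lem:cftp}
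Let $F$ be a regenerating update function of $T\in\M$. Then there is a measure-preserving map $\pi:\Omega\to\Omega$ with
\begin{equation}\label{eq:rec}
\pi(x)=F(\pi(\sigma x),x_1)
\end{equation}
for almost every $x$, and $BU_\pi=U_\pi T$.
\end{lem}
\begin{proof}
Write $F_u=F(\cdot,u)$. The set $\Omega_0$ of all $x$ with $x_k\le\varepsilon$ for infinitely many $k$ has full measure. If $x_k\le\varepsilon$, then $F_{x_1}\circ\cdots\circ F_{x_n}(y)$ has the same value for all $n\ge k$ and all $y\in\Omega$. For $x\in\Omega_0$ let $\pi(x)$ be this value. Then $\pi$ is Borel and satisfies Eq.~\eqref{eq:rec} on $\Omega_0$.

Let $X$ and $Y$ be independent with law $\lambda$. Since $T^*1=1$, applying $F_u$ with an independent uniform $u$ preserves the law $\lambda$. Hence $F_{X_1}\circ\cdots\circ F_{X_n}(Y)$ has law $\lambda$ for every $n$. This random variable equals $\pi(X)$ with probability at least $1-(1-\varepsilon)^n$, so $\pi$ is measure-preserving. Finally, for bounded Borel $f$ and almost every $x$,
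$$B(f\circ\pi)(x)=\int_0^1f(\pi(u,x))\,du=\int_0^1f(F(\pi(x),u))\,du=Tf(\pi(x)).\qedhere$$
\end{proof}

An operator has many update functions, and we will pick one that is adapted to a grid. Fix $N\in\N$ and set
$$a_i(x):=\max\{1,\lceil Nx_i\rceil\},\qquad \alpha_N(x):=(a_1(x),\ldots,a_N(x)).$$
Thus $\alpha_N$ records the cell of the $N$-checkerboard on $\I^N$ that contains the first $N$ coordinates of $x$. For $T\in\M$ and $1\le i<N$ define
\begin{align*}
r_0(T)&:=\sum_{j=1}^{N-1}\int_\Omega\Big|K_T(y,\{a_1\le j\})-\frac jN\Big|\,d\lambda(y)=\sum_{j=1}^{N-1}\Big\|T\ind_{\{a_1\le j\}}-\frac jN\Big\|_1,\\
r_i(T)&:=\int_\Omega K_T\big(y,\{z:a_{i+1}(z)\ne a_i(y)\}\big)\,d\lambda(y)=1-\sum_{j=1}^N\big\langle\ind_{\{a_i=j\}},T\ind_{\{a_{i+1}=j\}}\big\rangle,
\end{align*}
and put $\delta_N(T):=\sum_{i=0}^{N-1}r_i(T)$. The term $r_0$ measures how far the new first coordinate is from being uniform and independent of the current state. The other terms measure how far the remaining coordinates are from being shifted copies of the old ones. The right-hand expressions show that $\delta_N$ is continuous on $\M$, and Eq.~\eqref{eq:B} gives $\delta_N(B)=0$.

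\begin{lem}\label{lem:quantile}
For all $T\in\M$, $N\in\N$ and $\varepsilon\in(0,1)$ the operator $T^{[\varepsilon]}$ has a regenerating update function $F$ such that
$$\mathbb{P}\big(a_1(F(Y,W))\ne\lceil NW\rceil\big)\le r_0(T)+N\varepsilon,$$
where $Y\sim\lambda$ and $W$ is uniform on $\I$ and independent of $Y$.
\end{lem}
\begin{proof}
The sets $\{a_1=j\}$ are uncountable Borel sets. By the Borel isomorphism theorem there is a Borel bijection $\theta:\Omega\to\I$, with Borel inverse, such that $\{a_1\le j\}=\{\theta\le j/N\}$ for $j=1,\ldots,N$. Consider the conditional quantile function
$$q(y,v):=\inf\{t\in\I:K_T(y,\{\theta\le t\})\ge v\}.$$
It satisfies
\begin{equation}\label{eq:q}
q(y,v)\le t\iff v\le K_T(y,\{\theta\le t\}).
\end{equation}
In particular $q$ is Borel, and $\theta^{-1}(q(y,W))$ has law $K_T(y,\cdot)$. Choose a Borel measure-preserving map $\psi:\I\to\Omega$ and set
$$F(y,u):=\begin{cases}\psi(u/\varepsilon)&\text{if }u\le\varepsilon,\\[2pt] \theta^{-1}\Big(q\Big(y,\dfrac{u-\varepsilon}{1-\varepsilon}\Big)\Big)&\text{if }u>\varepsilon.\end{cases}$$
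This is a regenerating update function of $T^{[\varepsilon]}$.

Write $k_j(y)=K_T(y,\{a_1\le j\})$. For $u>\varepsilon$, Eq.~\eqref{eq:q} yields
$$a_1(F(y,u))\le j\iff u\le\varepsilon+(1-\varepsilon)k_j(y),$$
whereas $\lceil Nu\rceil\le j$ if and only if $u\le j/N$. If $u>\varepsilon$ and $a_1(F(y,u))\ne\lceil Nu\rceil$, then for some $j\in\{1,\ldots,N-1\}$ exactly one of these two conditions holds. For fixed $y$ and $j$ the set of such $u$ has measure at most
$$\Big|\varepsilon+(1-\varepsilon)k_j(y)-\frac jN\Big|\le\varepsilon+\Big|k_j(y)-\frac jN\Big|.$$
We sum over $j$, integrate over $y$, and add $\varepsilon$ for the event $\{W\le\varepsilon\}$.
\end{proof}

The next proposition is the central estimate. Although $\pi(x)$ depends on about $1/\varepsilon$ coordinates of $x$, the bound does not deteriorate as $\varepsilon\to0$.

\begin{prop}\label{prop:close}
For all $T\in\M$, $N\in\N$ and $\varepsilon\in(0,1)$ there is a measure-preserving map $\pi:\Omega\to\Omega$ with $BU_\pi=U_\pi T^{[\varepsilon]}$ and
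$$\lambda\{\alpha_N\circ\pi\ne\alpha_N\}\le N\delta_N(T)+2N^2\varepsilon.$$
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:cftp} to the update function from Lemma \ref{lem:quantile}, and set $e_i=\lambda\{a_i\circ\pi\ne a_i\}$. Under $\lambda$, the point $\pi(\sigma x)$ has law $\lambda$ and is independent of the uniform variable $x_1$. Hence Eq.~\eqref{eq:rec} and Lemma \ref{lem:quantile} give
$$e_1\le r_0(T)+N\varepsilon .$$
For the same reason the pair $(\pi(\sigma x),\pi(x))$ has law $\lambda(dy)K_{T^{[\varepsilon]}}(y,dz)$. Since $a_{i+1}=a_i\circ\sigma$, for $1\le i<N$ we obtain
\begin{align*}
e_{i+1}&\le\lambda\{x:a_{i+1}(\pi(x))\ne a_i(\pi(\sigma x))\}+\lambda\{x:a_i(\pi(\sigma x))\ne a_i(\sigma x)\}\\
&=r_i(T^{[\varepsilon]})+e_i\le r_i(T)+\varepsilon+e_i .
\end{align*}
By induction $e_i\le\delta_N(T)+2N\varepsilon$ for all $i\le N$. Summing over $i$ finishes the proof.
\end{proof}

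\section{The typical element of $\M$ in the strong topology}\label{sec:main}

For $N\in\N$ and $\eta>0$ let
$$V(N,\eta):=\big\{U_g\in G:\lambda\{\alpha_N\circ g\ne\alpha_N\}<\eta\big\}.$$
Every neighborhood of the identity in $G$ contains a set of this form. Indeed, any finitely many functions $f\in L^2$ can be approximated by functions $f'$ of $\alpha_N$, for a common dyadic $N$, and for $U\in V(N,\eta)$ we have $\|Uf-f\|\le2\|f-f'\|+2\|f'\|_\infty\sqrt\eta$.

\begin{lem}\label{lem:local}
The closure of $B^{V(N,\eta)}$ contains the open set $\{T\in\M:N\delta_N(T)<\eta\}$.
\end{lem}
\begin{proof}
Let $N\delta_N(T)<\eta$, and let $\varepsilon$ be so small that $N\delta_N(T)+2N^2\varepsilon<\eta$. Take $\pi$ from Proposition \ref{prop:close} and then $U_n=U_{g_n}\in G$ from Lemma \ref{lem:approx}. We have $B^{U_n}\to T^{[\varepsilon]}$. Moreover, summing over the finitely many values $b$ of $\alpha_N$,
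$$\lambda\{\alpha_N\circ g_n\ne\alpha_N\}=1-\sum_b\big\langle U_n\ind_{\{\alpha_N=b\}},\ind_{\{\alpha_N=b\}}\big\rangle\longrightarrow\lambda\{\alpha_N\circ\pi\ne\alpha_N\}<\eta .$$
So $U_n\in V(N,\eta)$ for large $n$, and $T^{[\varepsilon]}$ lies in the closure of $B^{V(N,\eta)}$. Letting $\varepsilon\to0$ shows that $T$ does too.
\end{proof}

We are ready for the main result.

\begin{thm}\label{thm:main}
The conjugacy class of the Bernoulli operator $B$ is a dense $G_\delta$ subset of $\M$ in the strong operator topology.
\end{thm}
\begin{proof}
For $N=1$ we have $\delta_1\equiv0$ and $V(1,\eta)=G$, so Lemma \ref{lem:local} shows that $B^G$ is dense. For arbitrary $N$ and $\eta$ the open set in Lemma \ref{lem:local} contains $B$ and is therefore non-empty. By the first part of Lemma \ref{lem:cat} the class $B^G$ is non-meager, and by the second part it is a dense $G_\delta$ set.
\end{proof}

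Thus a property that is invariant under conjugation is typical if and only if $B$ has it. We list some instances.

\begin{cor}\label{cor:props}
A typical $T\in\M$ has the following properties:
\begin{enumerate}
\item $T^*$ is induced by a measure-preserving map, $K_T(y,\cdot)$ is atomless for almost every $y$, and $T$ is an extreme point of $\M$.
\item $T^n\to\Pi$ strongly, and $T|_{L^2_0}$ is unitarily equivalent to the backward shift of infinite multiplicity.
\item $T$ is conjugate to $T^k$ for every $k\in\N$.
\item $T=T_1$ for some strongly continuous semigroup $(T_t)_{t\ge0}$ of Markov operators.
\item For the stationary chain $(Y_n)_{n\in\mathbb{Z}}$ with operator $T$ there are measurable maps $w$ and $g$ such that the variables $W_n=w(Y_n)$ are i.i.d.\ uniform and $Y_n=g(W_n,W_{n-1},\ldots)$ almost surely.
\end{enumerate}
\end{cor}
\begin{proof}
It suffices to consider $T=B$. We have $B^*=U_\sigma$, and isometries are extreme among the contractions of a Hilbert space. Together with Eq.~\eqref{eq:B} this gives (1).

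If $f$ depends only on the first $n$ coordinates, then $B^nf=\Pi f$. Hence $B^n\to\Pi$, and the isometry $U_\sigma|_{L^2_0}$ has no unitary part. The kernel of $B$ contains all centered functions of $x_1$, so (2) follows from the Wold decomposition.

Assertion (3) follows by grouping the coordinates into blocks of length $k$, since $\I^k$ is isomorphic to $\I$.

For (4) consider the measure-preserving maps $\sigma_t\omega=\omega(t+\cdot)-\omega(t)$ on the Wiener space. Cutting a path into its increments on the intervals $[k-1,k]$ shows that $\sigma_1$ is isomorphic to $\sigma$. The semigroup $(U_{\sigma_t})$ is strongly continuous, hence so is its adjoint, and $U_{\sigma_1}^*$ is conjugate to $B$.

Finally, the chain with operator $B$ is $Y_n=(W_n,W_{n-1},\ldots)$ with i.i.d.\ uniform $W_n$, which is (5).
\end{proof}

\begin{exam}
The typical operator has a simple description on the unit interval. Map $t=0.d_1d_2d_3\ldots$ (in binary) to the point of $\Omega$ whose $i$-th coordinate has the digits $d_{2^{i-1}(2k-1)}$, $k\in\N$. This is an isomorphism, and it turns $\sigma$ into
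$$s(0.d_1d_2d_3d_4\ldots)=0.d_2d_4d_6\ldots$$
The chain with operator $B$ then moves by interleaving the digits of the current state with those of a fresh uniform variable.

Copulas correspond bijectively to Markov operators on $L^2(\I)$, with the star product corresponding to composition \cite{odn}, and $D_1$ metrizes the strong topology \cite{trutschnig}. Theorem \ref{thm:main} therefore says that a $D_1$-typical copula is the distribution function of $(g(s(V)),g(V))$, where $V$ is uniform and $g$ is an automorphism of $\I$. By Corollary \ref{cor:props} such a copula is extreme, has a completely dependent transpose, and has star product roots of all orders.
\end{exam}

The following example explains why Hilbert space invariants cannot yield Theorem \ref{thm:main}.

\begin{exam}\label{exa:K}
Let $(Z_n)$ be a finite-valued stationary process with trivial tail whose two-sided shift is not Bernoulli (see \cite{ornstein}), and let $(W_n)$ be an independent i.i.d.\ uniform sequence. Let $\tau$ be the one-sided shift of $(Z_n,W_n)_{n\ge1}$. It is exact and has atomless fibers, so $T=U_\tau^*$ has properties (1) and (2) of Corollary \ref{cor:props}. In particular $T$ is unitarily equivalent to $B$. It is not conjugate to $B$, because the natural extension of $\tau$ has a non-Bernoulli factor, whereas factors of Bernoulli shifts are Bernoulli \cite{ornstein}.
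\end{exam}

\section{The weak, strong-star and norm topologies}\label{sec:other}

The proof of Theorem \ref{thm:main} needs $r_0$ to be continuous, which fails for (W). It also needs the conjugates in Lemma \ref{lem:approx} to converge, which in general fails for (S$^*$). Neither difficulty can be avoided. The weak case of the next theorem is classical and is listed for completeness. The strong-star case adapts the usual argument with singular spectral measures (compare \cite{em}).

\begin{thm}\label{thm:other}
In each of the topologies \emph{(W)}, \emph{(S$^*$)} and \emph{(N)}, every conjugacy class is meager in $\M$.
\end{thm}
\begin{proof}
(W) The group $G$ is weakly dense in $\M$ by \cite{brown}, and it is a $G_\delta$ set because it is Polish. Every conjugacy class of $G$ is meager in $G$ by Rokhlin's theorem (see \cite[Section 2]{kechris2}). All other classes lie in the meager set $\M\setminus G$.

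(N) The function $T\mapsto\|T-\Pi\|$ is continuous and invariant under conjugation. It is strictly monotone on every non-degenerate segment ending in $\Pi$. Its level sets are therefore nowhere dense.

(S$^*$) Write $H(T)=(T+T^*)/2$ and fix $T_0\in\M$. Choose a probability measure $\nu$ on $[-1,1]$ with respect to which all spectral measures of $H(T_0)$ are absolutely continuous. Fix a unit vector $f\in L^2_0$, and let $\nu_T$ be the spectral measure of $H(T)$ at $f$. The set
$$\mathcal{A}:=\{T\in\M:\nu_T\perp\nu\}$$
is disjoint from $T_0^G$, so it suffices to show that it is a dense $G_\delta$ set.

The moments $\langle H(T)^kf,f\rangle$ are continuous for (S$^*$), so $T\mapsto\nu_T$ is weakly continuous. We have $\nu_T\perp\nu$ if and only if for every $k$ there is a continuous $\varphi:[-1,1]\to\I$ with $\int\varphi\,d\nu<1/k$ and $\int\varphi\,d\nu_T>1-1/k$. Hence $\mathcal{A}$ is a $G_\delta$ set.

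Let $E_N$ be the conditional expectation given $\alpha_N$. Every $T\in\M$ is a strong-star limit of operators $P=(E_NTE_N)^{[\varepsilon]}$, with $N$ dyadic. On $L^2_0$ the operator $H(P)$ has finite rank and norm less than $1$, so its spectrum there is a finite set $Z\subseteq(-1,1)$. For $c\in(0,1)$ the measure $\nu_{(1-c)P+c\,\Id}$ is concentrated on $\{(1-c)z+c:z\in Z\}$. For all but countably many $c$ this set contains no atom of $\nu$, and then $(1-c)P+c\,\Id\in\mathcal{A}$. Letting $c\to0$ along such values shows that $\mathcal{A}$ is dense.
\end{proof}

\section{Markov semigroups and their conjugacy classes}\label{sec:semi}

Let $\mathcal{S}$ be the family of all strongly continuous semigroups $\bT=(T_t)_{t\ge0}$ of Markov operators, with the topology of strong convergence uniformly on compact time intervals. It is a closed subset of $C([0,\infty),\M)$, hence Polish, and $G$ acts continuously by $\bT^U=(T_t^U)_{t\ge0}$. In view of \cite{em} and Corollary \ref{cor:props}(4), one might expect the semigroup on the Wiener space to be typical. We show that no semigroup is. The idea is that jumps at Poisson times cannot be correlated with jumps at times announced by a clock, while both kinds of semigroups are dense.

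Let $L$ be the generator of $\bT$ and $R\varphi=\int_0^\infty e^{-t}T_t\varphi\,dt$ its resolvent at $1$. For $f,\varphi\in L^2$ and $t>0$ put
\begin{align*}
\Gamma_t^{\bT}f(y)&:=\frac1t\int(f(z)-f(y))^2K_{T_t}(y,dz)=\frac1t\big(T_t(f^2)-2fT_tf+f^2\big)(y),\\
M_t(\bT,\varphi)&:=\int_\Omega\big(\Gamma_t^{\bT}R\varphi\big)^{1/2}\,d\lambda .
\end{align*}
By Minkowski's inequality $M_t(\bT,\cdot)$ is a seminorm. For $f=R\varphi$ we have $Lf=f-\varphi$, and hence
\begin{equation}\label{eq:M}
M_t(\bT,\varphi)^2\le\int\Gamma_t^{\bT}f\,d\lambda=\frac2t\langle f-T_tf,f\rangle\le2\|Lf\|\,\|f\|\le4\|\varphi\|^2 .
\end{equation}

\begin{defi}
A semigroup $\bS\in\mathcal{S}$ is \emph{singular} if there are $t_k>0$ with $t_k\to0$ such that $M_{t_k}(\bS,\varphi)\to0$ for all $\varphi\in L^2$. A semigroup $\bT$ is a \emph{mixing jump semigroup} if $T_t=\exp(ct(P^{[\varepsilon]}-\Id))$ for some $c>0$, $\varepsilon\in(0,1)$ and $P\in\M$.
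\end{defi}

Singularity is invariant under conjugation because $M_t(\bS^U,\varphi)=M_t(\bS,U\varphi)$. The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:dense}
The singular semigroups form a dense $G_\delta$ subset of $\mathcal{S}$. The mixing jump semigroups are dense in $\mathcal{S}$.
\end{lem}

\begin{lem}\label{lem:disjoint}
Let $\bS$ be singular and let $\bT$ be a mixing jump semigroup. If $U_n\in G$ and $\bS^{U_n}\to\bT$, then $U_n\to\Pi$ weakly.
\end{lem}
\begin{proof}
By weak compactness we may assume that $U_n\to\Lambda\in\M$ weakly, and we must show that $\Lambda=\Pi$. For every $h\in L^2$ we have $\|S_tU_nh-U_nT_th\|\to0$, so $S_t\Lambda=\Lambda T_t$. The generator of $\bT$ is bounded. Therefore $\Lambda$ maps $L^2$ into the domain of the generator $L$ of $\bS$.

Fix a bounded $h$, and put $f=\Lambda h$, $\varphi=f-Lf$ and $h_n=U_nh$. For $t>0$ the Cauchy--Schwarz inequality, applied to the inner integral, gives
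\begin{align}
\langle f-S_tf,h_n\rangle+\langle f,h_n-S_th_n\rangle&=\iint(f(z)-f(y))(h_n(z)-h_n(y))\,K_{S_t}(y,dz)\,d\lambda(y)\notag\\
&\le t\int\big(\Gamma_t^{\bS}f\big)^{1/2}\big(\Gamma_t^{\bS}h_n\big)^{1/2}\,d\lambda .\label{eq:CS}
\end{align}
Since $h_n\to f$ weakly, the left-hand side tends to $2\langle f-S_tf,f\rangle$.

To treat the right-hand side, note that $T_t-e^{-ct}\Id$ is a positive operator, whence $\Gamma_t^{\bT}h\le C^2:=4c\|h\|_\infty^2$ for all $t$. As $U_n$ is multiplicative, $\Gamma_t^{\bS}h_n=U_n\Gamma_t^{\bS^{U_n}}h$. Moreover $\Gamma_t^{\bS^{U_n}}h\to\Gamma_t^{\bT}h$ in $L^1$. It follows that $(\Gamma_t^{\bS}h_n)^{1/2}\le C+\rho_n$ with $\|\rho_n\|\to0$. Since $(\Gamma_t^{\bS}f)^{1/2}\in L^2$, letting $n\to\infty$ in Eq.~\eqref{eq:CS} yields
$$0\le\frac2t\langle f-S_tf,f\rangle\le C\,M_t(\bS,\varphi).$$
Taking $t=t_k\to0$ we get $\langle L\Lambda h,\Lambda h\rangle=0$ for every bounded $h$.

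We apply this to $T_vh$ in place of $h$. Because $S_v\Lambda h=\Lambda T_vh$,
$$\frac{d}{dv}\|S_v\Lambda h\|^2=2\langle L\Lambda T_vh,\Lambda T_vh\rangle=0 .$$
If $h$ is also centered, then $\|\Lambda h\|=\|\Lambda T_vh\|\le\|T_vh\|\le e^{-c\varepsilon v}\|h\|$ for all $v\geq0$. Thus $\Lambda$ vanishes on $L^2_0$, that is, $\Lambda=\Pi$.
\end{proof}

\begin{thm}\label{thm:semi}
Every conjugacy class in $\mathcal{S}$ is meager.
\end{thm}
\begin{proof}
If $\bS$ is not singular, its class lies in a meager set by Lemma \ref{lem:dense}. Suppose that $\bS$ is singular. Fix a unit vector $f\in L^2_0$ and let $V=\{U\in G:\langle Uf,f\rangle>1/2\}$. No sequence in $V$ converges weakly to $\Pi$. By Lemma \ref{lem:disjoint} the closure of $\bS^V$ contains no mixing jump semigroup, so by Lemma \ref{lem:dense} it has empty interior. Lemma \ref{lem:cat} shows that $\bS^G$ is meager.
\end{proof}

\section{Concluding remarks}

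Theorems \ref{thm:main} and \ref{thm:other} decide question (ii) for all four topologies in the introduction. A co-meager conjugacy class exists exactly for the strong one. Theorem \ref{thm:semi} shows that this is a feature of discrete time: the typical Markov operator is unique and embeds in a semigroup, yet there is no typical semigroup.

Our results concern Markov operators and do not decide the questions on $\ell_p$ raised in \cite{gmm}. We also do not know whether Theorem \ref{thm:main} extends to commuting pairs of Markov operators, where the natural candidate is the pair of transfer operators of the two shifts on $\I^{\N\times\N}$.

\appendix
\section{Additional proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:cat}]
(1) Suppose that $x^V$ is nowhere dense for some neighborhood $V$ of the identity. Countably many translates $VU_k$ cover $G$, so $x^G=\bigcup_k(x^V)^{U_k}$ is meager. Conversely, let $x^G\subseteq\bigcup_kF_k$ with $F_k$ closed and nowhere dense. The closed sets $\{U:x^U\in F_k\}$ cover $G$. By Baire's theorem one of them contains a set $VU_0$, where $V$ is a neighborhood of the identity. Then $(x^V)^{U_0}\subseteq F_k$, so $x^V$ is nowhere dense.

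(2) The orbit is analytic and hence has the Baire property. Being non-meager, it is co-meager in some non-empty open set $O$, and by invariance in every translate $O^U$. The union of these translates is open and contains the dense set $x^G$. Countably many translates have the same union, so $x^G$ is co-meager in $X$.

Choose dense open sets $O_k$ with $\bigcap_kO_k\subseteq x^G$, and a countable basis $(W_j)$ of non-empty open subsets of $G$. The set
$$A:=\bigcap_{j,k}\ \bigcup_{U\in W_j}\{y\in X:y^U\in O_k\}$$
is a dense $G_\delta$ set. It consists of those $y$ for which each of the open sets $\{U:y^U\in O_k\}$ is dense in $G$. This condition is invariant under the action, and by Baire's theorem it implies $y\in x^G$. So $A$ is a non-empty invariant subset of $x^G$, and $A=x^G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
We first show that the singular semigroups form a $G_\delta$ set. Let $(\varphi_j)$ be a sequence of bounded functions that is dense in $L^2$. The function $R\varphi_j$ is bounded by $\|\varphi_j\|_\infty$ and depends continuously, in $L^2$, on the semigroup. Hence $\bS\mapsto\Gamma_t^{\bS}R\varphi_j\in L^1$ is continuous for fixed $t$, and so is $\bS\mapsto M_t(\bS,\varphi_j)$. By Eq.~\eqref{eq:M} the set of singular semigroups equals
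$$\bigcap_{k\in\N}\ \bigcup_{0<t<1/k}\Big\{\bS\in\mathcal{S}:\max_{j\le k}M_t(\bS,\varphi_j)<\frac1k\Big\}.$$

For their density fix $\bT\in\mathcal{S}$ and $s>0$. On $\Omega'=\Omega\times[0,1)$ define
$$S_tf(y,r):=\Big(T_{s\lfloor r+t/s\rfloor}\,f\big(\cdot,\{r+t/s\}\big)\Big)(y),$$
where $\{\cdot\}$ denotes the fractional part. This is a strongly continuous Markov semigroup. Its second coordinate is a clock with period $s$, and its first coordinate moves according to $T_s$ whenever the clock passes zero.

Let $\varphi$ be bounded, $f=R\varphi$ (with the resolvent of $\bS$) and $t<s$. Then $|f|\le\|\varphi\|_\infty$ and $|S_tf-f|\le2t\|\varphi\|_\infty$. On $\{r<1-t/s\}$ the transition is deterministic, so there $\Gamma_t^{\bS}f=(S_tf-f)^2/t\le4t\|\varphi\|_\infty^2$. On the complement, which has measure $t/s$, we have $\Gamma_t^{\bS}f\le4\|\varphi\|_\infty^2/t$. Therefore
$$M_t(\bS,\varphi)\le2\|\varphi\|_\infty(1+1/s)\sqrt t ,$$
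and by Eq.~\eqref{eq:M} the semigroup $\bS$ is singular.

Let $p:\Omega'\to\Omega$ be the projection, and take $U_n\to U_p$ as in Lemma \ref{lem:approx}. Since $|s\lfloor r+t/s\rfloor-t|\le s$, for $f\in L^2(\Omega)$ we get
$$\|U_n^*S_tU_nf-T_tf\|\le\|(U_n-U_p)f\|+\sup_{v\le s}\|T_vf-f\|+\|(U_n-U_p)T_tf\| .$$
The last term tends to zero uniformly for $t$ in compact intervals, because $t\mapsto T_tf$ is continuous. Choosing first $s$ small and then $n$ large, we find singular semigroups $(U_n^*S_tU_n)_{t\geq0}$ in every neighborhood of $\bT$.

Finally, Hille's exponential formula \cite[Section 1.8]{pazy} states that $\exp(t(T_s-\Id)/s)\to T_t$ strongly as $s\to0$, uniformly for $t$ in compact intervals. Replacing $T_s$ by $T_s^{[s^2]}$, for $s<1$, changes the generator by at most $2s$ in norm. It therefore changes the contraction semigroup by at most $2st$ at time $t$. The result is a mixing jump semigroup, so these semigroups are dense as well.
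\end{proof}

\end{document}
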